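\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Qb}{\bar Q}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\xm}{\xi_{\max}}
\newcommand{\om}{\omega_{\max}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}

\title{An Exact Sum Rule for Quark Angular Momentum\\
in Lepton-Pair Electroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sum rule is derived that gives the charge-weighted angular momentum form
factor of the nucleon from double deeply virtual Compton amplitudes, measured
at one skewness in an arbitrary finite range of the lepton-pair mass. It needs
no model of generalized parton distributions and no scale evolution. The
continuation from the data to the spacelike region follows from causality and
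is exact in the strong interaction, so that perturbative and power corrections
are not amplified by it. An amplitude error $\varepsilon$ leads to an error
proportional to $\varepsilon^{\omega}$, with an exponent known in closed form.
For a given a priori bound on the amplitude, no use of the same data has a
smaller worst-case error.
\end{abstract}

\section{INTRODUCTION}

For almost thirty years the total angular momentum $J_q$ of quarks has been a
main goal of hard exclusive electron-nucleon scattering. In his survey of
high-luminosity facilities, Nowak \cite{Nowak} singled out Deeply Virtual
Compton Scattering (DVCS) on a transversely polarized target as the key
experiment. He projected its statistical accuracy for one parameterization of
the Generalized Parton Distributions (GPDs). He left open whether the angular
momentum can be obtained from such measurements with the theoretical
uncertainties under control. The step from amplitudes to GPDs has since turned
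out to be a principal obstacle.

In this paper it is shown that this step can be avoided if the outgoing photon
is virtual. The angular momentum form factor is then the limit of explicit
weighted integrals of a measurable amplitude, up to the corrections of an
ordinary spacelike operator product expansion. The best attainable error and
its dependence on the luminosity are determined as well.

\section{PHYSICS MOTIVATION}

The GPDs $H$ and $E$ \cite{GPD,Ji} depend on a momentum fraction $x$, the
skewness $\xi$ and the momentum transfer $t$. Ji's relation \cite{Ji} reads
\begin{equation}
J_q(t)=\tfrac12\int_{-1}^1dx\,x\,(H^q+E^q)(x,\xi,t),
\end{equation}
and $J_q(0)$ is the angular momentum carried by flavor $q$.

DVCS measures only convolutions in $x$. It was argued that their scale
dependence allows an inversion \cite{Freund}. However, there are `shadow' GPDs
that are invisible at one scale and nearly invisible after evolution
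\cite{Bertone}. Evolution constrains some of them \cite{Moffat}. A recent study
\cite{Cloet} finds that, in a finite basis and with the numerical map treated as
exact, next-to-leading order amplitudes fix $H$ up to a $D$-term ambiguity,
while much freedom remains at its working precision. Other processes are more
sensitive to $x$ \cite{QiuYu}. A Bayesian analysis that includes them obtains
moments for a chosen prior, but no unique GPD \cite{Yu}. All these methods invert
a truncated factorization formula, so whatever the formula omits acts as noise
in an ill-posed problem.

Double DVCS (DDVCS), $eN\to eN\mu^+\mu^-$, gives at leading order the GPDs
pointwise, but only for $|x|<\xi$ \cite{DDVCS}. Measurements are now being
planned \cite{Alvarado,muCLAS}. Dispersion relations for this amplitude have been
written at fixed photon virtualities \cite{DiehlIvanov,KMP}. For DDVCS they
involve unphysical values of $\xi$, and one photon stays timelike. On the other
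hand, for two spacelike photons the low-energy Taylor coefficients of the
amplitude give GPD moments \cite{Chen,KMP}. This is exploited in lattice QCD
\cite{CSSM}, but that region cannot be measured in DDVCS.

The two regions are connected below by a curve on which the exact amplitude is
analytic. Its construction adapts the use of spacelike masses in the classical
proofs of dispersion relations \cite{BOT}. The continuation along it uses the
weight functions of Carleman, Goluzin and Krylov \cite{Carleman}. Such methods are
familiar in hadron physics \cite{Ciulli}, and related power-law estimates are
known for the truncated Hilbert transform \cite{Defrise}. The optimal-recovery
argument of Sec.~\ref{sec:acc} is also of a known type \cite{Akopyan,Donoho}.
To my knowledge, the connection of DDVCS data to the spacelike expansion, the
resulting sum rules, and the limit on their exponent are new.

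\section{EXPERIMENTAL REQUIREMENTS}

Consider $\gamma^*(q_1)N(p)\to\gamma^*(q_2)N(p')$ to lowest order in the
electromagnetic coupling. Let $M$ be the nucleon mass, and put
\begin{gather*}
P=\tfrac12(p+p'),\quad \Delta=p'-p,\quad q=\tfrac12(q_1+q_2),\quad t=\Delta^2,\\
Q^2=-q_1^2,\quad Q'^2=q_2^2,\quad \Qb^2=-q^2,\quad \nu=2P\cdot q,\quad
\xi=-\Delta\cdot q/\nu .
\end{gather*}
With $\nu_0=\Qb^2+t/4$ one has
\begin{equation}\label{kin}
Q^2+Q'^2=2\xi\nu,\qquad Q^2-Q'^2=2\Qb^2-t/2,\qquad
(P\pm q)^2=M^2-\nu_0\pm\nu .
\end{equation}
Three quantities are held fixed:
\begin{equation}\label{fixed}
t<0,\qquad \Qb^2>-t/4,\qquad 0<\xi<\xm=\sqrt{\frac{-t}{4M^2-t}} .
\end{equation}
The remaining variable is $\nu$, or equivalently
\begin{equation}
\rho=\frac{\nu_0}{\nu}=\xi\,\frac{Q^2-Q'^2+t}{Q^2+Q'^2}.
\end{equation}
A timelike outgoing photon corresponds to $0<\rho<\xi\nu_0/(\Qb^2-t/4)$.
The measured window $[\rho_1,\rho_2]$ may be any interval inside this range.
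It will enter the error through the number
\begin{equation}\label{omega}
\omega=\frac2\pi\,(\arcsin\rho_2-\arcsin\rho_1).
\end{equation}
The measurement thus calls for
\begin{itemize}
\item a scan in $Q'^2$ at fixed $Q^2-Q'^2$, $\xi$ and $t$, which may include
      the vector meson resonances;
\item target polarization normal to the hadronic plane;
\item real and imaginary parts of the helicity amplitudes, with the phase
      provided by the Bethe-Heitler interference.
\end{itemize}
As in Refs.~\cite{Bertone,Cloet,Yu}, amplitudes are regarded as the data. Their
extraction from cross sections is not treated here.

The quantity to be used is the trace of the Compton tensor. By current
conservation it is a linear combination of helicity amplitudes with known
kinematic coefficients. Define
\begin{equation}\label{S}
S(q)=\int d^4r\,e^{iq\cdot r}\langle p'|R(r)|p\rangle,\qquad
R(r)=i\theta(r^0)\,[\,j^\mu(r/2),j_\mu(-r/2)\,].
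\end{equation}
The time-ordered product differs from this by a term supported at
$(P-q)^2\ge M^2$. By (\ref{kin}), $S$ is therefore the physical trace for $\nu>0$.

In the Breit frame $P=(P_0,\vec0)$ and $\Delta=(0,0,0,\sqrt{-t})$. The conditions
(\ref{fixed}) define the curve
\begin{equation}\label{curve}
q_0=\frac{\nu}{2P_0},\qquad q_x=\sqrt{\Qb^2+(1-\kappa^2)q_0^2},\qquad
q_y=0,\qquad q_z=\kappa q_0,
\end{equation}
where $\kappa=\xi/\xm<1$. Here $S$ is a $2\times2$ matrix in the nucleon spin.
For $q_y=0$, reflection in the hadronic plane makes it commute with $\sigma_y$, so that
\begin{equation}
S=S_U+i\sigma_yS_N .
\end{equation}
On the curve (\ref{curve}) define
\begin{equation}\label{Phi}
\Phi(\nu)=\frac{\Qb^4\,S_N}{8\sqrt{-t}\;\nu\,q_x},\qquad
f=\Bigl(1-\frac{\nu^2}{\nu_0^2}\Bigr)\Phi .
\end{equation}
The extra factor in $f$ removes the nucleon pole.

\section{SUM RULES FOR FUTURE MEASUREMENTS}

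\subsection{Analyticity at Fixed Skewness}

The assumptions are the usual ones of dispersion theory.
\begin{itemize}
\item[(A)] The matrix element in (\ref{S}) is a tempered distribution supported
in the closed forward cone, and $R(r)-R(-r)=i[j^\mu(r/2),j_\mu(-r/2)]$.
\item[(B)] States with the quantum numbers of the target have mass at least $M$.
\item[(C)] The theory is invariant under rotations, parity and time reversal.
\item[(D)] $S(q)$ is continuous in a real neighborhood of the measured points.
\end{itemize}
Let $\Omega$ be the complex $\nu$-plane cut along $(-\infty,-\nu_0]$ and
$[\nu_0,\infty)$. The relation
\begin{equation}\label{w}
\frac{\nu^2}{\nu_0^2}=\frac{4w}{(1+w)^2}
\end{equation}
identifies even analytic functions on $\Omega$ with analytic functions on the disc
$|w|<1$. The point $\nu=0$ goes to $w=0$. The physical point $\nu+i0$ with
$\rho=\cos\theta$ goes to $w=e^{2i\theta}$.

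\medskip\noindent{\bf Result 1.} {\it Under (A)--(D), the measured functions
$S_U$ and $\Phi$ are continuous boundary values of functions that are analytic in
$\Omega$, even in $\nu$, and real for $-\nu_0<\nu<\nu_0$. As functions of $w$,
$S_U$, $\Phi$ and $f$ are bounded by $C(1-|w|)^{-n}$ for some $C$ and $n$.}

\medskip\noindent{\it Proof.} By (A), $S$ is analytic in the tube $\im q\in V_+$,
where $V_+$ is the open forward cone. There it obeys
$|S|\le C(1+|q|)^n(1+d^{-n})$, with $d$ the distance of $\im q$ from the boundary
of the cone \cite{Vladimirov}.

{\it The curve lies in the tube.} Write $\sqrt{1-\kappa^2}\,q_0=\alpha+i\beta$ and
$q_x=\gamma+i\delta$. Then (\ref{curve}) gives $\gamma\delta=\alpha\beta$ and
$\gamma^2-\delta^2=\alpha^2-\beta^2+\Qb^2$. Hence
$(\beta^2-\delta^2)(\beta^2+\gamma^2)=\beta^2\Qb^2$, that is,
\begin{equation}\label{key}
(\im q)^2=\beta^2-\delta^2=\frac{\beta^2\,\Qb^2}{\beta^2+\gamma^2}.
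\end{equation}
For $\im\nu>0$ this is positive and $\im q_0>0$. So $\im q\in V_+$ for either
sign of the square root. Equation (\ref{key}) also gives
$d\ge c\,\im\nu/(1+|\nu|^2)$.

{\it The gap.} By (A), $S(q)-S(-q)$ is the Fourier transform of the commutator.
Intermediate states in its two terms have momenta $P+q$ and $P-q$. By (B) it
therefore vanishes on the open real set where both $(P\pm q)^2<M^2$. By the
edge-of-the-wedge theorem \cite{Vladimirov}, $S$ extends to one analytic function
on the union of both tubes and a complex neighborhood of that set, and
$S(-q)=S(q)$ there. By (\ref{kin}) the set contains the part $-\nu_0<\nu<\nu_0$ of
the curve. Thus the whole curve $\nu\in\Omega$ lies in the domain of analyticity.

{\it The square root.} A rotation by $\pi$ about the $z$-axis shows that $S_U$ is
even and $S_N$ is odd in $q_x$. So $S_U$ and $S_N/q_x$ are analytic in $q_x^2$,
and they are single-valued analytic functions on $\Omega$. From $S(-q)=S(q)$, the
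first is even and the second is odd in $\nu$. Hence $\Phi$ is even and regular
at $\nu=0$.

{\it Reality.} The antiunitary operator $PT$ leaves momenta fixed and maps
$j^\mu(r)$ to $j^\mu(-r)$. It therefore leaves $R(r)$ invariant. The spin matrix
$m(r)=\langle p'|R(r)|p\rangle$ then obeys $\sigma_ym^*\sigma_y=m$, which means that
$m=m_0+i\vec\sigma\cdot\vec m$ with real $m_0$ and $\vec m$. It follows that
$S_{U,N}(-q^*)=S_{U,N}(q)^*$. Together with $S(-q)=S(q)$ this gives reality in
the gap.

{\it Growth.} Let $F$ be one of the three functions. The bounds above give
$|F|\le C(1+|\nu|)^n|\im\nu|^{-n}$, with new $C$ and $n$. Apply the mean value
inequality for $\ln|F|$ on a circle about $\nu$ with radius
$r_0=\frac12\min\{1,{\rm dist}(\nu,\partial\Omega)\}$. The mean of $\ln|\im\nu|$
on such a circle is at least $\ln(r_0/2)$, so $|F|\le C'(1+|\nu|)^nr_0^{-n}$.
Finally $|\nu|\le2\nu_0/(1-|w|)$, and Koebe's theorem applied to
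$v\mapsto2\nu_0v/(1+v^2)$, with $v^2=w$, gives
${\rm dist}(\nu,\partial\Omega)\ge\nu_0(1-|w|)^2/8$.

{\it Boundary values.} For real $\nu$ the tangent to the curve is timelike, since
$(dq/dq_0)^2=(1-\kappa^2)\Qb^2/q_x^2$. As $\im\nu\to0^+$, the vector $\im q$ thus
stays in a closed subcone of $V_+$. A function of polynomial growth in a tube
whose boundary distribution is locally continuous converges to it locally
uniformly in such subcones \cite{BER}. By (D) the limit is the measured
amplitude. \hfill$\Box$

\medskip
No factorization has been used. The result holds to all orders and for all
twists, and also for $Q'^2$ in the resonance region.

\subsection{Angular Momentum at Zero Energy}

At $\nu=0$ the momentum $q=(0,\Qb,0,0)$ is Euclidean, and both photons have the
spacelike virtuality $\Qb^2-t/4$. Here, and only here, the standard
short-distance operator product expansion of QCD is used. For $i=q,g$ the
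energy-momentum tensors are parameterized as \cite{Ji,PS}
\begin{equation}\label{EMT}
\langle p'|T_i^{\alpha\beta}|p\rangle=\bar u'\Bigl[
J_i\,(\gamma^\alpha P^\beta+\gamma^\beta P^\alpha)
-(2J_i-A_i)\frac{P^\alpha P^\beta}{M}
+D_i\frac{\Delta^\alpha\Delta^\beta}{4M}\Bigr]u ,
\end{equation}
up to terms proportional to $g^{\alpha\beta}$. The renormalization scale is $\Qb$.

\medskip\noindent{\bf Result 2.} {\it To all orders in $\alpha_s$,
\begin{align}
f(0)=\Phi(0)&=\sum_iC_i\,J_i(t)+O(\Lambda^2/\Qb^2),\label{J}\\
-\frac{M\Qb^4}{4P_0}\,\frac{dS_U}{d\nu^2}\Big|_{\nu=0}
&=\sum_iC_i\Bigl[A_i(t)+\frac{t\,J_i(t)}{2P^2}+\xi^2D_i(t)\Bigr]
+O(\Lambda^2/\Qb^2).\label{AD}
\end{align}
Here $\Lambda^2$ stands for $M^2$ or $|t|$, and logarithms in the remainders are
not displayed. The $C_i$ are the coefficients of the forward sum rule
$\int_0^1dx\,(F_2-\frac32F_L)=\sum_iC_i\langle x\rangle_i$.}

\medskip\noindent{\it Derivation.} The time-ordered product
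$j^\mu(r/2)j_\mu(-r/2)$ is a Lorentz scalar and is even under $r\to-r$, parity and
charge conjugation. Its expansion contains only symmetric traceless tensors of
even rank, contracted with $q$. Count a quark mass as one unit of dimension.
Below dimension six, the gauge-invariant operators of this kind are scalars and
the traceless parts of $T_q$ and $T_g$. Total derivatives of the currents do not
occur, because the vector current is odd under charge conjugation and the axial
current has the wrong parity. Hence
\begin{equation}\label{OPE}
S=-\frac{8}{\Qb^4}\sum_iC_i\,q_\alpha q_\beta\langle p'|T_i^{\alpha\beta}|p\rangle
+s(q^2,t)\,\bar u'u+(\mbox{dimension}\ge6).
\end{equation}
The normalization follows from a free quark of momentum $k$, for which
\[
S=2e_q^2\,\bar u\,q\!\!\!/\,u\,\Bigl[\frac1{q^2+2k\cdot q}-\frac1{q^2-2k\cdot q}\Bigr]
=-\frac{8e_q^2}{\Qb^4}\,(k\cdot q)\,\bar u\,q\!\!\!/\,u+\dots
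\]
Wilson coefficients do not depend on the external states, so the $C_i$ can be
read off at $\Delta=0$. There the trace of the hadronic tensor is
$-(F_2-\frac32F_L)/x$ at leading twist, which identifies them as stated.

In the Breit frame
\begin{equation}\label{Breit}
\bar u'u=2P_0,\qquad \bar u'q\!\!\!/\,u=2Mq_0-i\sigma_y\sqrt{-t}\,q_x .
\end{equation}
Inserting this in (\ref{EMT}) and using $P^2=M^2-t/4$ gives
\[
q_\alpha q_\beta\langle p'|T_i^{\alpha\beta}|p\rangle=
-i\sigma_y\sqrt{-t}\,\nu q_xJ_i
+\frac{\nu^2P_0}{2M}\Bigl[A_i+\frac{tJ_i}{2P^2}+\xi^2D_i\Bigr].
\]
The scalar and $g^{\alpha\beta}$ terms are independent of the spin and constant
along the curve. They drop out of (\ref{J}) and (\ref{AD}). \hfill$\Box$

\medskip
The $C_i$ are known to at least three loops \cite{Larin}. In units of
$\alpha_s/4\pi$, the one-loop second moments of the $F_2$ and $F_L$ coefficient
functions are $4/9$ and $16/9$ for quarks. For gluons they are $-1/2$ and $2/3$
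per flavor. Thus
\begin{equation}
C_q=e_q^2\Bigl(1-\frac{5\alpha_s}{9\pi}\Bigr)+O(\alpha_s^2),\qquad
C_g=-\frac{3\alpha_s}{8\pi}\sum_qe_q^2+O(\alpha_s^2).
\end{equation}
By isospin symmetry, the proton-neutron difference of (\ref{J}) is
$(C_u-C_d)(J_u-J_d)$.

\subsection{The Sum Rule}

Let $dm$ be the normalized arc length on the circle $|\zeta|=1$. Let $I$ consist
of the image of the window under (\ref{w}) and its complex conjugate. If
$F(\zeta^*)=F(\zeta)^*$, then
\begin{equation}\label{measure}
\int_IF\,dm=\frac2\pi\int_{\rho_1}^{\rho_2}\frac{d\rho}{\sqrt{1-\rho^2}}\,\re F .
\end{equation}
In particular $m(I)=\omega$. For a function $\chi$ on the circle that is supported
in $I$, symmetric under conjugation, and satisfies $0\le\chi\le1$, put
\begin{equation}
h(w)=\int\frac{\zeta+w}{\zeta-w}\,\chi(\zeta)\,dm,\qquad
\mu=h(0)=\int\chi\,dm,\qquad g_\lambda=e^{\lambda(h-\mu)} .
\end{equation}
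Then $g_\lambda(0)=1$, and $\re h=\chi$ on the circle.

\medskip\noindent{\bf Result 3.} {\it Let $\chi\ne0$ be smooth and supported in the
interior of $I$. Let $\eta$ be a function of the same kind that equals one near the
support of $\chi$. Under (A)--(D) there are $C$ and $k$ such that, for all
$\lambda\ge0$,
\begin{equation}\label{sumrule}
\Bigl|f(0)-\int_I\eta\,f\,g_\lambda\,dm\Bigr|\le C(1+\lambda)^ke^{-\lambda\mu}.
\end{equation}
The same bound holds for $(dS_U/dw)(0)=4\nu_0^2\,(dS_U/d\nu^2)(0)$, with
$fg_\lambda$ in the integral replaced by $S_U\,[\zeta^{-1}-\lambda h'(0)]\,g_\lambda$.}

\medskip\noindent{\it Proof.} Since $\chi$ is smooth, $h$ is smooth on the closed
disc. By Result 1, $f$ has a boundary distribution of some finite order $k$.
Apply the mean value formula to $fg_\lambda$ on circles of radius tending to one.
It shows that $f(0)$ is this distribution evaluated on $g_\lambda$. Split
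$g_\lambda=\eta g_\lambda+(1-\eta)g_\lambda$. The first part gives the integral in
(\ref{sumrule}). On the support of the second part $\re h=0$, so its $C^k$ norm is
at most $C(1+\lambda)^ke^{-\lambda\mu}$. For the derivative, use
$(S_Ug_\lambda)'(0)=S_U'(0)+\lambda h'(0)S_U(0)$ and Cauchy's formula in the same
way, with $k$ raised by one. \hfill$\Box$

\medskip
Equations (\ref{J}) and (\ref{sumrule}) together are the sum rule. Any window,
however small, determines $\sum_iC_iJ_i(t)$ up to the power correction in
(\ref{J}). Two values of $\xi$ then determine $\sum_iC_iA_i$ and $\sum_iC_iD_i$
through (\ref{AD}). No truncation of the Gegenbauer series of the $D$-term is
needed, in contrast to DVCS analyses \cite{Dutrieux}.

A root-mean-square error $\varepsilon<1$ in the data changes the integral in
(\ref{sumrule}) by at most $\varepsilon e^{\lambda(1-\mu)}$. With
$\lambda=\ln(1/\varepsilon)$ the total error is
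$O(\varepsilon^\mu\ln^k(1/\varepsilon))$ as $\varepsilon\to0$, and $\mu$ can be
taken arbitrarily close to $\omega$. The constant depends on the growth bound of
Result 1.

\subsection{Projected Accuracy}\label{sec:acc}

An error bar with explicit constants requires an explicit bound on the unmeasured
amplitude. Let ${\cal C}_K$ be the class of functions in the Hardy space $H^2$ of
the disc that have real Taylor coefficients and satisfy
\begin{equation}
\frac1{1-\omega}\int_{I^c}|f|^2\,dm\le K^2 ,
\end{equation}
where $I^c$ is the rest of the circle. One may first subtract a reference model
from $f$. Then $K$ bounds the error of that model outside the window.

Now take $\chi=1$ on all of $I$, so that $\mu=\omega$. With $\rho_j=\cos\theta_j$,
\[
h(w)=\omega+\frac2\pi\sum_{l\ge1}\frac{\sin2l\theta_1-\sin2l\theta_2}{l}\,w^l .
\]
Summing the series gives $h=1+i\psi$ in the window, where
\begin{equation}
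\psi(\rho)=\frac1\pi\ln\frac{(\tau+\tau_1)(\tau_2-\tau)}{(\tau-\tau_1)(\tau_2+\tau)},
\qquad\tau=\frac{\rho}{\sqrt{1-\rho^2}},\qquad\tau_j=\tau(\rho_j).
\end{equation}
From data $f^{\rm exp}$ one forms the estimate
\begin{equation}\label{est}
\hat J_\lambda=\frac2\pi\,e^{\lambda(1-\omega)}\int_{\rho_1}^{\rho_2}
\frac{d\rho}{\sqrt{1-\rho^2}}\,\re\bigl[e^{i\lambda\psi(\rho)}f^{\rm exp}(\rho)\bigr].
\end{equation}

\medskip\noindent{\bf Result 4.} {\it Let $f\in{\cal C}_K$.

(a) If $\omega^{-1}\int_I|f^{\rm exp}-f|^2dm\le\varepsilon^2$ and
$\lambda=\ln(K/\varepsilon)$, then
\begin{equation}\label{law}
|\hat J_\lambda-f(0)|\le\varepsilon^{\omega}K^{1-\omega}.
\end{equation}
No estimate, linear or not, has a smaller worst-case error.

(b) Suppose instead that the data carry Gaussian white noise of strength $\sigma$:
for $\varphi(\zeta^*)=\varphi(\zeta)^*$, the measured value of
$\int_If\varphi\,dm$ has variance $\sigma^2\int_I|\varphi|^2dm$. Then the smallest
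worst-case root-mean-square error lies between $0.39\,\sigma^\omega K^{1-\omega}$
and $\sigma^\omega K^{1-\omega}$. The upper bound holds for (\ref{est}) with
$\lambda=\ln(K/\sigma)$.}

\medskip\noindent{\it Proof.} The function $g_\lambda$ is bounded in the disc. Its
modulus is $e^{\lambda(1-\omega)}$ on $I$ and $e^{-\lambda\omega}$ on $I^c$.
Since $f(0)=\int fg_\lambda\,dm$,
\begin{equation}\label{split}
\hat J_\lambda-f(0)=\int_I(f^{\rm exp}-f)\,g_\lambda\,dm-\int_{I^c}fg_\lambda\,dm .
\end{equation}
By the Cauchy-Schwarz inequality this is at most
$\omega\varepsilon e^{\lambda(1-\omega)}+(1-\omega)Ke^{-\lambda\omega}$ in modulus.
For $e^\lambda=K/\varepsilon$ the sum equals $\varepsilon^\omega K^{1-\omega}$.

Conversely, $f_*=K(\varepsilon/K)^{h}$ has modulus $\varepsilon$ on $I$ and $K$ on
$I^c$, and $f_*(0)=\varepsilon^\omega K^{1-\omega}$. Both $f_*$ and $-f_*$ belong
to ${\cal C}_K$ and are compatible with $f^{\rm exp}=0$. Every estimate errs by at
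least $f_*(0)$ for one of them. This proves (a).

In (b), the first term of (\ref{split}) has mean zero and variance
$\sigma^2\omega e^{2\lambda(1-\omega)}$. The mean square error is therefore at most
$[\omega+(1-\omega)^2]\,\sigma^{2\omega}K^{2-2\omega}$, and the bracket is at most
one. For the lower bound take $\pm f_*$ with $\varepsilon=\sigma$. Their expected
data are $2\sqrt\omega\le2$ standard deviations apart. Any test between them thus
has an average error probability of at least $0.158$, the Gaussian tail beyond one
standard deviation. An estimate with the wrong sign errs by at least $f_*(0)$.
The bound follows from $\sqrt{0.158}>0.39$. \hfill$\Box$

\medskip
The uncertainty of the expansion (\ref{J}) is simply added to (\ref{law}). It is
not multiplied by the large weight $e^{\lambda(1-\omega)}$, because higher orders,
higher twists and resonances are all part of the analytic function being continued.

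\subsection{Generalized Parton Distributions}

At leading order and leading twist the amplitude is expressed by the Compton form
factors \cite{DDVCS},
\[
S=-\frac2\nu\,\bar u'\Bigl[(\cH+\cE)\,q\!\!\!/-\cE\,\frac{P\cdot q}{M}\Bigr]u,\qquad
\cF\equiv\cH+\cE=\int_{-1}^1\frac{G(x)\,dx}{\rho-x-i0},
\]
where $G(x)=\sum_qe_q^2\,[(H^q+E^q)(x,\xi,t)-(H^q+E^q)(-x,\xi,t)]$. By
(\ref{Phi}) and (\ref{Breit}), $f=\frac14(\rho^2-1)\cF$. Expanding
$1/(\rho-\cos\phi)$ in $\cos l\phi$ gives
\[
f=\frac{1-w}{4}\sum_{l\ge0}c_{2l+1}w^l,\qquad
c_l=\int_0^\pi d\phi\,G(\cos\phi)\sin\phi\,\cos l\phi .
\]
Thus $f(0)=c_1/4=\sum_qe_q^2J_q$, in agreement with (\ref{J}). Parseval's identity
gives
\begin{equation}
\int|f|^2\,dm\le\frac\pi8\int_{-1}^1dx\,\sqrt{1-x^2}\;G(x)^2 .
\end{equation}
At this order the hypothesis of Result 4 therefore asks only for a
square-integrable GPD. The sum rule becomes
\begin{equation}\label{LO}
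\sum_qe_q^2J_q(t)=-\frac1{2\pi}\lim_{\lambda\to\infty}e^{\lambda(1-\omega)}
\int_{\rho_1}^{\rho_2}d\rho\,\sqrt{1-\rho^2}\,
\re\bigl[e^{i\lambda\psi}(\cH+\cE)\bigr].
\end{equation}
As a check, the hypothetical window $(0,1)$ has $\omega=1$ and $\psi=0$. Equation
(\ref{LO}) then follows directly from the principal value integral
$\int_{-1}^1d\rho\,\sqrt{1-\rho^2}/(\rho-x)=-\pi x$.

An $H^2$ function that vanishes on an arc is zero. The window therefore also fixes
$G(x)$ for all $x$, including $|x|>\xi$. The real part of the amplitude is
essential: an odd, $\xi$-independent change of $E$ supported in $|x|>\xm$ shifts
$J_q$ and leaves all measurable imaginary parts unchanged.

In the Bjorken limit the window can approach $(0,\xm)$, so that $\omega$ approaches
\begin{equation}\label{ommax}
\om=\frac2\pi\arcsin\xm=\frac2\pi\arctan\frac{\sqrt{-t}}{2M}.
\end{equation}
One might hope to exceed this by combining all values of $\xi$ through
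polynomiality, or by adding DVCS and timelike Compton scattering. This is not
possible at a fixed scale.

\medskip\noindent{\bf Result 5.} {\it Work at leading order, at fixed $t$ and fixed
scale, with one flavor of unit charge. For every integer $n\ge0$ and every
$0<\varepsilon<1$ there is a real, odd, $\xi$-independent function $\delta E(x)$
with
\begin{equation}
|\delta E(x)|\le\frac{(1-x^2)^n}{2\pi},\qquad
|\delta\cE(\rho)|\le\varepsilon\ \mbox{ for }|\rho|<\xm,\qquad
\delta J=\frac{\varepsilon^{\om}}{4^{\,n+2}} .
\end{equation}}

\noindent{\it Proof.} Let $h$ belong to the window $(0,\xm)$, with $\chi=1$ on it.
Define $w(\rho)$ by $4w/(1+w)^2=\rho^{-2}$, and put
\[
\delta\cE(\rho)=w\,\Bigl(\frac{1-w}{2}\Bigr)^{2n}\varepsilon^{h(w)} .
\]
This function is analytic and bounded off $[-1,1]$, even, real outside the cut, and
zero at infinity. It is therefore the Cauchy integral of the odd function
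$\delta G(x)=\pi^{-1}\im\delta\cE(x-i0)$. Take $\delta E=\delta G/2$. On the cut,
$|\delta\cE|$ equals $(1-\rho^2)^n$, multiplied by $\varepsilon$ if $|\rho|<\xm$.
This gives both bounds. At infinity
$\delta\cE\simeq4\,\delta J/\rho^2\simeq16\,\delta J\,w$, and $h(0)=\om$.
\hfill$\Box$

\medskip
This change respects support and polynomiality. It leaves $H$, the parton densities
and the electromagnetic form factors untouched, and it vanishes at $x=\pm1$ to any
prescribed order. Two GPDs $E\pm c\,\delta E$ with $0<c\le1$ fit the same data
within $\varepsilon$ at all $\xi<\xm$. On any class containing such pairs for a
fixed $c$, no method has an exponent larger than $\om$.

Causality does not improve the exponent either, even with data at all $\Qb^2$.
Consider the superposition of retarded propagators
\[
\delta S=2i\,\vec\sigma\cdot(\vec\Delta\times\vec q\,)\int_{-1}^1
\frac{\delta G(x)\,dx}{m_x^2-(q+xP)^2},\qquad m_x^2=x^2P^2-t/4 .
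\]
It is causal and has the symmetries used in Result 1. Its intermediate masses are
at least $m_x+(1-|x|)\sqrt{P^2}\ge M$. It gives
$\delta\Phi=\Qb^4\,\delta\cE(\rho')/(4\nu^2)$, with
$\rho'=\xi(Q^2-Q'^2)/(Q^2+Q'^2)$. Hence $|\delta\Phi|\le\varepsilon/4$ at all DDVCS
points obeying (\ref{fixed}), while $\delta\Phi(0)\to\delta J$ at large $\Qb^2$.
These examples do not obey QCD evolution. Whether evolution can raise the exponent
is not decided here.

\subsection{Luminosity}

Statistical errors scale as $\sigma\propto{\cal L}^{-1/2}$ with the integrated
luminosity ${\cal L}$. By Result 4(b), the best worst-case error scales as
${\cal L}^{-\omega/2}$. Halving it costs a factor $2^{2/\omega}$ in luminosity.
Table~\ref{tab} evaluates this for the largest possible window.

\begin{table}[htb]
\centering
\begin{tabular}{lcccc}
\hline
$-t$ (GeV$^2$) & 0.25 & 0.5 & 1 & 2\\
\hline
$\xm$ & 0.26 & 0.35 & 0.47 & 0.60\\
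$\om$ & 0.17 & 0.23 & 0.31 & 0.41\\
$2^{2/\om}$ & 4300 & 420 & 85 & 29\\
\hline
\end{tabular}
\caption{\it Largest exponent, Eq.~(\ref{ommax}), and the luminosity factor that
halves the worst-case error.}
\label{tab}
\end{table}

The exponents are small, and a finite beam energy reduces them further. For
$|t|\ll\Qb^2$ one has $\rho\simeq\xi\Qb^2/(\Qb^2+Q'^2)$, so masses $Q'^2<\Qb^2$
supply about half of the attainable exponent. The resonance region is removed in
present projections \cite{Alvarado}, but it should be kept for this purpose. The
table contains no rate estimate. DDVCS cross sections are at least a hundred times
smaller than those of DVCS \cite{Alvarado}, and feasibility at a given facility is
not claimed.

The angular momentum itself is the limit $t\to0$, where the window closes. Since the
sum rule holds at every small $t<0$, this limit is determined. A rate follows from
one more standard assumption: $\sum_iC_iJ_i(t)$ is analytic and bounded by $K'$ in a
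simply connected domain containing $[t_1,0]$. Let it be known within $\delta$ on
$[t_1,t_2]$, with $t_2<0$. By the two-constants theorem, two admissible solutions
differ at $t=0$ by at most $2\delta^{\omega'}K'^{1-\omega'}$, where $\omega'>0$ is the
harmonic measure of $[t_1,t_2]$ seen from $t=0$. The dependence on the data error
thus remains a power law. In this last step, however, the power correction counts as
part of $\delta$, and no optimality is claimed.

\section{SUMMARY AND CONCLUSION}

At fixed $Q^2-Q'^2$, skewness and momentum transfer, causality makes the trace of the
Compton tensor an analytic function of the energy. This function connects
lepton-pair electroproduction to a point where both photons are spacelike. Amplitudes
on a transversely polarized target, in any finite mass window, therefore determine
the charge-weighted form factor $J(t)$ without a GPD model. The spin-independent
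amplitude gives $A(t)$ and $D(t)$ in the same way. The Wilson coefficients are those
of inclusive scattering, and the power corrections are not amplified by the
continuation in energy.

Under a mean-square bound $K$ on the unmeasured amplitude, the smallest possible
worst-case error is exactly $\varepsilon^\omega K^{1-\omega}$. The question left open
in Ref.~\cite{Nowak} thus has, for these form factors and at the level of amplitudes,
a positive answer with a known cost in luminosity.

\begin{thebibliography}{99}\small
\bibitem{Nowak} W.-D. Nowak, {\it European Perspectives for Electron-Nucleon
Scattering at the Luminosity Frontier}, Trento workshop talk (arXiv, November 2001).
\bibitem{GPD} D. M\"uller et al., Fortsch. Phys. 42 (1994) 101;
A.V. Radyushkin, Phys. Rev. D 56 (1997) 5524.
\bibitem{Ji} X. Ji, Phys. Rev. Lett. 78 (1997) 610.
\bibitem{Freund} A. Freund, Phys. Lett. B 472 (2000) 412.
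\bibitem{Bertone} V. Bertone, H. Dutrieux, C. Mezrag, H. Moutarde and P. Sznajder,
Phys. Rev. D 103 (2021) 114019.
\bibitem{Moffat} E. Moffat et al., Phys. Rev. D 108 (2023) 036027.
\bibitem{Cloet} I. Clo\"et, E. Constantinescu, A. Ganguli, E. Moffat and J. Terry,
arXiv:2612.00206.
\bibitem{QiuYu} J.-W. Qiu and Z. Yu, Phys. Rev. Lett. 131 (2023) 161902.
\bibitem{Yu} Z. Yu, M. Zaccheddu, W. Melnitchouk, J.-W. Qiu and N. Sato,
arXiv:2611.37868.
\bibitem{DDVCS} M. Guidal and M. Vanderhaeghen, Phys. Rev. Lett. 90 (2003) 012001;
A.V. Belitsky and D. M\"uller, Phys. Rev. Lett. 90 (2003) 022001.
\bibitem{Alvarado} J.S. Alvarado, M. Hoballah and E. Voutier, arXiv:2502.02346.
\bibitem{muCLAS} J.S. Alvarado et al., arXiv:2605.11690.
\bibitem{DiehlIvanov} M. Diehl and D.Yu. Ivanov, arXiv:0707.0351.
\bibitem{KMP} K. Kumeri\v cki, D. M\"uller and K. Passek-Kumeri\v cki,
hep-ph/0703179 and arXiv:0805.0152.
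\bibitem{Chen} Z. Chen, Nucl. Phys. B 525 (1998) 369.
\bibitem{CSSM} A. Hannaford-Gunn et al., arXiv:2110.11532.
\bibitem{BOT} N.N. Bogoliubov, B.V. Medvedev and M.K. Polivanov, {\it Problems in the
Theory of Dispersion Relations} (Moscow, 1958); H.J. Bremermann, R. Oehme and
J.G. Taylor, Phys. Rev. 109 (1958) 2178.
\bibitem{Carleman} T. Carleman, {\it Les fonctions quasi analytiques} (Paris, 1926);
G.M. Goluzin and V.I. Krylov, Mat. Sb. 40 (1933) 144;
D.J. Patil, Bull. Amer. Math. Soc. 78 (1972) 617.
\bibitem{Ciulli} S. Ciulli, C. Pomponiu and I. Sabba-Stefanescu,
Phys. Rep. 17 (1975) 133.
\bibitem{Defrise} M. Defrise, F. Noo, R. Clackdoyle and H. Kudo,
Inverse Problems 22 (2006) 1037.
\bibitem{Akopyan} R.R. Akopyan, Sb. Math. 210 (2019) 1348.
\bibitem{Donoho} D.L. Donoho, Ann. Statist. 22 (1994) 238.
\bibitem{Vladimirov} V.S. Vladimirov, {\it Methods of the Theory of Functions of Many
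Complex Variables} (MIT Press, 1966).
\bibitem{BER} M.S. Baouendi, P. Ebenfelt and L.P. Rothschild, {\it Real Submanifolds
in Complex Space and Their Mappings} (Princeton, 1999), Ch.~VII.
\bibitem{PS} M.V. Polyakov and P. Schweitzer, Int. J. Mod. Phys. A 33 (2018) 1830025.
\bibitem{Larin} S.A. Larin, P. Nogueira, T. van Ritbergen and J.A.M. Vermaseren,
Nucl. Phys. B 492 (1997) 338.
\bibitem{Dutrieux} H. Dutrieux et al., Eur. Phys. J. C 81 (2021) 300.
\end{thebibliography}

\end{document}
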